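\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\proof}{\noindent\textit{Proof}\textrm{. }}
\newcommand{\epr}{\hfill$\diamondsuit$\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{The polynomial identities of $M_{11}(E)$ and of its generic algebras of every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $E$ be the infinite dimensional unitary Grassmann algebra over a field $K$, and let $F_k$ be the generic (relatively free) algebra of $M_{11}(E)$ in $k$ generators. In characteristic 0, bases of the polynomial identities were found by Popov for $M_{11}(E)$, and by Koshlukov and de Mello for $F_2$.

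We give explicit finite bases for $M_{11}(E)$ and for all $F_k$, $k\ge 2$, over every infinite field of characteristic $p\ne 2$. The identities of $M_{11}(E)$ follow from two multilinear polynomials of degree 5. Popov's basis remains valid for $p\ge5$ and fails for $p=3$. For $k\ge 3$ a minimal basis for $F_k$ is obtained by adding two polynomials, of degrees $2k$ and $2k+1$, and a further one, of degree $2k+2$, exactly when $p$ divides $\binom{2k}{k}$. The algebra $F_k$ is PI equivalent to $M_{11}$ over the Grassmann algebra in $2k-2$ generators. As an application we answer the question of Koshlukov and de Mello about $F_2$ in positive characteristic.
\end{abstract}

Let $E=E_0\oplus E_1$ be the unitary Grassmann algebra on generators $\xi_1$, $\xi_2$, \dots{} over a field $K$, with its grading by parity. The algebra $M_{11}(E)$ consists of the $2\times 2$ matrices with diagonal entries in $E_0$ and off-diagonal entries in $E_1$. It is the smallest of the algebras $M_{ab}(E)$. Together with $M_n(K)$ and $M_n(E)$, these give all nontrivial verbally prime varieties in characteristic 0, by Kemer's structure theory \cite{kemer}.

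Popov \cite{popov} proved that in characteristic 0 the identities of $E\otimes E$, which are those of $M_{11}(E)$, follow from
\begin{equation}\label{popovbasis}
[[t_1,t_2],[t_3,t_4],t_5],\qquad [[t_1,t_2]^2,t_1].
\end{equation}
Less is known over infinite fields of characteristic $p>2$. There $E\otimes E$ and $M_{11}(E)$ are not PI equivalent \cite{afk}. Samoilov \cite{samoilov} described the multilinear identities of the prime subvarieties of the variety generated by $M_{11}(E)$. Finogenova and Sviridova \cite{fs} showed that the Lie identities of $M_{11}(E)$ follow from the first polynomial in (\ref{popovbasis}). To our knowledge, no basis of its associative identities has been found in positive characteristic.

The generic algebra $F_k$ of $M_{11}(E)$ in $k$ generators, modelled by Berele \cite{berele}, satisfies more identities than $M_{11}(E)$. Koshlukov and de Mello \cite{km} proved that in characteristic 0 the identities of $F_2$ follow from
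\begin{equation}\label{kmbasis}
[[t_1,t_2][t_3,t_4],t_5],\qquad [t_1,t_2][t_3,t_4][t_5,t_6],\qquad s_4(t_1,t_2,t_3,t_4),
\end{equation}
where $s_n$ is the standard polynomial. Using a result of Gordienko \cite{gordienko}, they deduced that $F_2$ is PI equivalent to the algebra $A_1$ of upper triangular $3\times3$ matrices with equal $(1,1)$ and $(3,3)$ entries. They asked whether this persists in characteristic $p>2$. Identities of relatively free algebras of finite rank were later studied, in characteristic 0, for the variety defined by $[t_1,t_2][t_3,t_4,t_5]$ in \cite{gm}, for $UT_2(E)$ in \cite{my}, and for Lie nilpotent varieties in \cite{hm}. De Mello and Yasumura \cite{my} point out that for $M_{11}(E)$ only rank 2 had been settled. They also propose comparing $F_k$ with $M_{11}(E^{(k)})$, where $E^{(n)}$ is the subalgebra of $E$ generated by $\xi_1,\dots,\xi_n$.

Here we treat all ranks, including the infinite one, over all infinite fields of characteristic different from 2. Theorem~\ref{thmM} gives a basis of two multilinear identities for $M_{11}(E)$. Corollary~\ref{corpopov} shows that (\ref{popovbasis}) is a basis if and only if $p\ne3$. Theorem~\ref{thmF} gives a basis for every $F_k$, and Proposition~\ref{minimal} reduces it to a minimal one when $k\ge3$. In the last section we answer the question from \cite{km} in the affirmative, and we show that $F_k$ is PI equivalent to $M_{11}(E^{(n)})$ only for $n=2k-2$.

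The arguments of \cite{popov} and \cite{km} rest on complete reducibility of $S_n$-modules, which is not available here, and we use neither of their theorems. We encode a proper polynomial by the ordinary trace of its value on generic matrices. This trace determines the whole matrix by means of two Koszul differentials. They come from the adjoint action of $\mathfrak{gl}(1|1)$, whose invariant tensors were studied, for another purpose, in \cite{fkv}. Most of the work consists in inverting the trace modulo two identities of degree 5.

\section{Preliminaries}

From now on $K$ is an infinite field of characteristic $p\ne2$; the case $p=0$ is allowed. Algebras are associative and unitary. We write $K\langle T\rangle$ for the free algebra on $T=\{t_1,t_2,\dots\}$, and $T(R)$ for the T-ideal of the identities of an algebra $R$. The indices of the variables are called \textsl{letters}. Inside commutators and products we often write a letter $a$ instead of $t_a$. Commutators are left normed and have length at least 2.

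A polynomial is \textsl{proper} if it is a linear combination of products of commutators. We use the following standard facts, see \cite[Chapter 4]{drensky}. Every T-ideal is generated by its multihomogeneous proper elements. The value of a proper polynomial does not change when central elements are added to its arguments. A multilinear polynomial is proper if and only if it vanishes whenever one variable is replaced by 1. It follows that a multihomogeneous proper polynomial of degree $n$ has no consequences of smaller degree, and that its multilinear consequences of degree $n$ are spanned by the permutations of its complete linearisation.

We put $a\circ b=\frac12(ab+ba)$, and longer Jordan products are left normed. In every associative algebra
\begin{equation}\label{jordan}
[a\circ b,c]=[a,c]\circ b+a\circ[b,c],\qquad
(a\circ b)\circ c-a\circ(b\circ c)=\tfrac14[b,[a,c]].
\end{equation}

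The next remark will be applied several times. The functions in it take values in a vector space and are defined on tuples of distinct elements of a set.

\begin{lemma}\label{elementary}
(a) If the set has at least three elements, a skew-symmetric function of two arguments which depends on only one of them is zero.

(b) A function which is skew-symmetric in its first two arguments and symmetric in its first and third arguments is zero.
\end{lemma}

\proof
In (a) we have $\phi(i,j)=\psi(j)=-\psi(i)$ for all $i\ne j$, and three distinct elements give $2\psi=0$. Part (b) holds since the transpositions $(12)$ and $(13)$ are conjugate in the group they generate.
\epr

\section{The generic algebras of $M_{11}(E)$}

Let $K[X;Y]$ be the free supercommutative algebra on even generators $x_i$, $x_i'$ and odd generators $y_i$, $y_i'$, and let
\[
C_i=\begin{pmatrix}x_i&y_i\\ y_i'&x_i'\end{pmatrix}.
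\]
Since $K$ is infinite, $f$ is an identity of $M_{11}(E)$ if and only if the matrix $f(C)=f(C_1,C_2,\dots)$ is zero. Thus $F_k=K[C_1,\dots,C_k]$, see \cite{berele}.

Put $d_i=x_i'-x_i$, and let $\Omega$ be the subalgebra generated by all $d_i$, $y_i$, $y_i'$. It is multigraded by the letters. Let $\Omega^{r,r'}$ be its component of degree $r$ in the $y_i$ and $r'$ in the $y_i'$, and put $N_r=\Omega^{r,r}$ and $N=\bigoplus_r N_r$. We define an involutory automorphism $\sigma$ and two odd derivations $\partial$, $\partial'$ of $\Omega$ by
\[
\sigma\colon d_i\mapsto-d_i,\ \ y_i\leftrightarrow y_i';\qquad
\partial\colon y_i\mapsto d_i,\ \ y_i'\mapsto 0,\ \ d_i\mapsto0;\qquad
\partial'=\sigma\partial\sigma.
\]
Then $\partial^2=\partial'^2=\partial\partial'+\partial'\partial=0$. We write $\Delta=\partial\partial'$. The superscripts $+$ and $-$ denote the eigenspaces of $\sigma$, and $N_r(A)$ is the part of $N_r$ which is multilinear in a finite set $A$ of letters. For a proper polynomial $f$ we define
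\[
\tau(f)=\tfrac12\tr f(C),
\]
where $\tr$ is the ordinary trace, not the supertrace.

\begin{lemma}\label{trace}
If $f$ is proper then $g=\tau(f)$ lies in $N^+$, and
\[
f(C)=\begin{pmatrix} g-\frac12\Delta g&\partial' g\\ \partial g& g+\frac12\Delta g\end{pmatrix}.
\]
In particular, $f$ is an identity of $M_{11}(E)$ if and only if $\tau(f)=0$.
\end{lemma}

\proof
We may replace $C_i$ by $D_i=\begin{pmatrix}-d_i/2&y_i\\ y_i'&d_i/2\end{pmatrix}$, so $M=f(C)=f(D)$ has entries in $\Omega$. Conjugation by diagonal matrices over $K$ shows that $M_{11},M_{22}\in N$. Applying $\sigma$ to the entries of $D_i$ amounts to conjugating by $e_{12}+e_{21}$. Hence $\sigma M_{11}=M_{22}$, $\sigma M_{21}=M_{12}$, and $g\in N^+$.

Adjoin a new odd element $\vartheta$. The derivations $[\vartheta e_{12},\,\cdot\,]$ and $\vartheta\partial$ differ on $D_i$ by the central matrix $\vartheta y_i'(e_{11}+e_{22})$. As $f$ is proper, they agree on $M$. Therefore
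\[
\vartheta\,\partial M=[\vartheta e_{12},M]=\vartheta\begin{pmatrix}M_{21}&M_{22}-M_{11}\\0&M_{21}\end{pmatrix}.
\]
Thus $M_{21}=\partial g$, $M_{12}=\sigma\partial g=\partial'g$, and $M_{22}-M_{11}=\partial M_{12}=\Delta g$.
\epr

We shall need the elements
\[
\omega_{ij}=y_iy_j'+y_i'y_j,\qquad \eta_{ij}=y_iy_j'-y_i'y_j,\qquad \zeta_{ij}=y_id_j-y_jd_i=-\partial(y_iy_j).
\]
Here $\omega_{ij}=-\omega_{ji}\in N^+$ and $\eta_{ij}=\eta_{ji}\in N^-$. For $i,j\in A$ put
\[
\omega^A_{ij}=(1+\sigma)\Bigl(y_iy_j'\prod\nolimits_{l\in A\setminus\{i,j\}}d_l\Bigr).
\]
Then $\omega^A_{ji}=-(-1)^{|A|}\omega^A_{ij}$, and the $\omega^A_{ij}$ with $i<j$ form a basis of $N_1^+(A)$.

\begin{lemma}\label{rules}
(a) We have $\tau[i,j]=\omega_{ij}$. If $[i,j,\dots,l]$ is multilinear in $A$ and $|A|\ge3$, then $\tau[i,j,\dots,l]=\omega^A_{il}-\omega^A_{jl}$. In particular $\tau[i,j,l]=d_j\eta_{il}-d_i\eta_{jl}$.

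(b) If $f$ is proper and $u$ is a commutator, then $\tau(f\circ u)=\tau(f)\tau(u)$.

(c) The substitution $t_q\mapsto[t_i,t_j]$ in $f$ acts on $\tau(f)$ by $d_q\mapsto0$, $y_q\mapsto\zeta_{ij}$, $y_q'\mapsto\sigma\zeta_{ij}$.

(d) The polynomial $[[t_1,t_2],[t_3,t_4],t_5]$ is an identity of $M_{11}(E)$.
\end{lemma}

\proof
If $M$ has equal diagonal entries and odd off-diagonal entries, then
\[
[C_i,C_j]=\begin{pmatrix}\omega_{ij}&\zeta_{ij}\\ \sigma\zeta_{ij}&\omega_{ij}\end{pmatrix},\qquad
[M,C_l]=\begin{pmatrix}c&M_{12}d_l\\ -M_{21}d_l&c\end{pmatrix},
\]
with $c=M_{12}y_l'+M_{21}y_l$. This gives (a) and (c). It also shows that all commutators have equal diagonal entries, and that the commutator of two such matrices is scalar, whence (d). Part (b) follows from $\tr(M\circ M')=M_{11}M'_{11}+M_{22}M'_{22}$, which holds because the odd entries anticommute.
\epr

Let $R_m$ be the subalgebra of $M_{11}(E^{(2m)})$ generated by $e_{11}$, $e_{22}$, and the elements $\xi_ie_{12}$ and $\xi_{m+i}e_{21}$, $1\le i\le m$.

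\begin{proposition}\label{criterion}
For $k\ge2$ the algebras $F_k$, $R_{k-1}$ and $M_{11}(E^{(2k-2)})$ are PI equivalent. A proper polynomial $f$, with $\tau(f)=\sum_r g_r$ and $g_r\in N_r^+$, is an identity of these algebras if and only if
\begin{equation}\label{crit}
g_r=0\quad\text{for all } r<k,\qquad \Delta g_k=0.
\end{equation}
\end{proposition}

\proof
Put $m=k-1$. The algebra $R_m$ is generated by the $k$ elements $e_{11}$ and $\xi_ie_{12}+\xi_{m+i}e_{21}$, so it is a homomorphic image of $F_k$.

Conversely, embed $K[X;Y]$ in $S=K[X;Y][d_1^{-1}]$. Conjugation by $1+d_1^{-1}y_1e_{12}$ kills the entry $y_1$ of $C_1$ and preserves $d_1$ and $y_1'$. A further conjugation by $1-d_1^{-1}y_1'e_{21}$ makes $C_1$ diagonal. After these conjugations the $k$ generators have at most $m$ nonzero entries in position $(1,2)$ and at most $m$ in position $(2,1)$. Sending $\xi_1,\dots,\xi_{2m}$ to these odd elements, we get a homomorphism $S_0\otimes R_m\to M_2(S)$ whose image contains a conjugate of $F_k$. The even part $S_0$ is commutative and $K$ is infinite, so $T(R_m)\subseteq T(F_k)$.

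If (\ref{crit}) holds then, by Lemma~\ref{trace}, every monomial in the entries of $f(C)$ has at least $2m+1$ odd factors. Hence $f$ vanishes on $M_{11}(E^{(2m)})$, and so on $R_m$. If (\ref{crit}) fails, then a diagonal entry of $f(C)$ contains a product of $r\le m$ elements $y_i$ and $r$ elements $y_j'$ whose coefficient is a nonzero polynomial in the $d_l$. Send these $y_i$ to $\xi_1,\dots,\xi_r$, these $y'_j$ to $\xi_{m+1},\dots,\xi_{m+r}$, the other odd generators to 0, and the $d_l$ to scalars at which the coefficient does not vanish. This is a nonzero evaluation of $f$ in $R_m$.
\epr

Put $P(ab,ij)=\omega_{ai}\omega_{bj}+\omega_{aj}\omega_{bi}$. It is symmetric in $a,b$, in $i,j$, and under exchange of the two pairs. A direct check gives
\begin{align}
\eta_{ab}\omega_{cl}+\eta_{bc}\omega_{al}+\eta_{ca}\omega_{bl}&=0,\label{rho}\\
\eta_{ab}\eta_{ij}-P(ab,ij)&=0.\label{etaeta}
\end{align}
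Multiplying (\ref{rho}) by $\eta_{ij}$ we obtain
\begin{equation}\label{perm}
P(ab,ij)\omega_{cl}+P(bc,ij)\omega_{al}+P(ca,ij)\omega_{bl}=0.
\end{equation}
The left side is the permanent of the submatrix of $(\omega_{ij})$ with rows $a,b,c$ and columns $i,j,l$. The next lemma is a version, for odd vectors, of the fundamental theorems for the orthogonal group $O_2$ (compare \cite{dcp}).

\begin{lemma}\label{presentation}
Let $|A|=2r$. Regard the $\omega_{ij}=-\omega_{ji}$ and $\eta_{ij}=\eta_{ji}$ as commuting symbols, and consider their products which are multilinear in $A$.

(a) $N_r^-(A)$ is the span of the products $\eta\,\omega\cdots\omega$ modulo the multiples of (\ref{rho}).

(b) $N_r^+(A)$ is the span of the products $\omega\cdots\omega$ modulo the multiples of (\ref{perm}).
\end{lemma}

\proof
The space $N_r(A)$ is spanned by products of the elements $z_{ij}=y_iy_j'=\frac12(\omega_{ij}+\eta_{ij})$, and its defining relations are the multiples of $z_{ai}z_{bj}+z_{aj}z_{bi}$. On four given letters these quadratic relations span a space of dimension 6. So do the three relations (\ref{etaeta}) together with the four relations (\ref{rho}), which have rank 3. Thus (\ref{rho}) and (\ref{etaeta}) define $N_r(A)$. The products with an even number of factors $\eta$ give $N_r^+(A)$, and the others give $N_r^-(A)$.

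It remains to eliminate the factors $\eta$ in pairs by (\ref{etaeta}). We must check that, modulo the relations stated in (a) and (b), the result is independent of all choices, and that the multiples of (\ref{rho}) go to zero.

(a) Relation (\ref{rho}) implies $\eta_{ab}P(cl,ij)+\eta_{bc}P(al,ij)+\eta_{ca}P(bl,ij)=0$. Adding the same equality with $c$ and $l$ interchanged gives
\[
2\eta_{ab}P(cl,ij)=-\eta_{ac}P(bl,ij)-\eta_{al}P(bc,ij)-\eta_{bc}P(al,ij)-\eta_{bl}P(ac,ij).
\]
The right side is unchanged when the pairs $ab$ and $cl$ are exchanged. Hence $\eta_{ab}P(cl,ij)=\eta_{cl}P(ab,ij)$ follows from (\ref{rho}). So the one factor $\eta$ which is retained can be exchanged with any other, and such exchanges connect all choices. In a multiple of (\ref{rho}) we retain the factor $\eta$ occurring in (\ref{rho}).

(b) Fix one factor $\eta_{ij}$, and apply (a) to the other factors. Then replace the retained factor $\eta_{ab}$, together with $\eta_{ij}$, by $P(ab,ij)$. This last step sends multiples of (\ref{rho}) to multiples of (\ref{perm}), and both claims follow.
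\epr

\section{Two identities of degree five and their consequences}

Define $h_1=[[t_1,t_2],[t_3,t_4],t_5]$ and
\begin{align*}
h_2={}&2[t_1,t_2]\circ[t_3,t_4,t_5]+2[t_3,t_4]\circ[t_1,t_2,t_5]\\
&+[t_1,t_3]\circ[t_2,t_4,t_5]+[t_2,t_4]\circ[t_1,t_3,t_5]\\
&-[t_1,t_4]\circ[t_2,t_3,t_5]-[t_2,t_3]\circ[t_1,t_4,t_5]\\
&+[t_1,t_5]\circ[t_3,t_4,t_2]-[t_2,t_5]\circ[t_3,t_4,t_1]\\
&+[t_3,t_5]\circ[t_1,t_2,t_4]-[t_4,t_5]\circ[t_1,t_2,t_3].
\end{align*}
Note that $h_2(t_1,t_2,t_1,t_2,t_1)=4[[t_1,t_2]^2,t_1]$. Let $W\subset K\langle T\rangle$ be the span of the products $[a,b]\circ[i,j,l]$ which are multilinear in $A=\{1,\dots,5\}$. By the Poincar\'e--Birkhoff--Witt theorem, $\dim W=20$ and $W$ contains no nonzero Lie elements.

\begin{lemma}\label{five}
The map $\tau\colon W\to N_2^+(A)$ is onto. Its kernel is spanned by the permutations of $h_2$, and is isomorphic to the Specht module $S^{(3,2)}$. In particular, $h_2$ is an identity of $M_{11}(E)$.
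\end{lemma}

\proof
Let $V$ be the 30-dimensional space spanned by symbols $(l;ab)=-(l;ba)$, with $l,a,b\in A$ distinct. We embed $W$ in $V$ by $[a,b]\circ[i,j,l]\mapsto(j;ab)-(i;ab)$. The image consists of the elements in which, for each pair $ab$, the coefficients of the $(l;ab)$ add up to zero. By Lemma~\ref{rules}, $\tau$ extends to $V$ by $(l;ab)\mapsto d_l\eta_{ij}\omega_{ab}$, where $i,j$ are the two remaining letters. By Lemma~\ref{presentation}(a) the extension is onto, and its kernel is spanned by the elements $\rho_{lb}=\sum_{a\ne l,b}(l;ab)$.

Modulo $W$ the symbol $(l;ab)$ does not depend on $l$; call it $(ab)$. Modulo the $\rho_{lb}$ as well, the sum of $(ab)$ over any three of the four letters $a\ne b$ vanishes. So $(ab)$ does not depend on $a$, and it is zero by Lemma~\ref{elementary}(a). Hence $\tau(W)=N_2^+(A)$. This space has dimension 15, so the kernel of $\tau$ on $W$ has dimension 5.

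Let $\lambda$ be a symmetric $5\times5$ matrix with zero diagonal and zero row sums. Then
\[
\sum_{l\ne b}\lambda_{lb}\rho_{lb}=\sum_{a<b}\ \sum_{l\ne a,b}(\lambda_{lb}-\lambda_{la})\,(l;ab)
\]
lies in $W\cap\ker\tau$. It vanishes only if all off-diagonal entries of $\lambda$ are equal, that is, only if $\lambda=0$. The matrix with $\lambda_{13}=\lambda_{24}=1$, $\lambda_{14}=\lambda_{23}=-1$, and no other nonzero entries above the diagonal, gives $h_2$. This matrix is a polytabloid of shape $(3,2)$. Its permutations span $S^{(3,2)}$, which has dimension 5 over every field \cite{james}.
\epr

Let $J$ be the T-ideal generated by $h_1$ and $h_2$. For the rest of this section we compute in $K\langle T\rangle/J$. The map $\tau$ is still defined on its proper elements. Let $L$ be the span of the commutators; by $h_1$ the elements of $[L,L]$ are central. So, by (\ref{jordan}), the operators $f\mapsto f\circ u$, $u\in L$, commute. Hence $u_1\circ\dots\circ u_r$ is symmetric in $u_1,\dots,u_r\in L$.

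Let $G_r(A)$ be the span of those products of $r$ factors which are multilinear in $A$. Since $fu=f\circ u+\frac12[f,u]$, and $[\,\cdot\,,u]$ is a derivation of the Jordan product, the proper elements multilinear in $A$ form the space $\sum_rG_r(A)$. Lemma~\ref{rules} gives
\[
\tau(G_r(A))\subseteq N_r^+(A).
\]
Lemma~\ref{five} says that $\tau\colon G_2(A)\to N_2^+(A)$ is bijective when $|A|=5$. We denote by $g(q;ij;ab)$ the preimage of $d_q\eta_{ij}\omega_{ab}$.

The injectivity in the next lemma is due to Finogenova and Sviridova \cite[Proposition 1]{fs}; see also Kuz'min's description of free centre-by-metabelian Lie algebras \cite{kuzmin}. We include a short proof.

\begin{lemma}\label{lie}
Let $n=|A|\ge2$. Then $\tau$ is injective on $G_1(A)$. For even $n$ its image is $N_1^+(A)$. For odd $n$ its image consists of the combinations of the $\omega_{ij}^A$ whose coefficients add up to zero.
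\end{lemma}

\proof
For $n\ge3$ the image is spanned by the differences $\omega^A_{il}-\omega^A_{jl}$. This gives its description, with the help of Lemma~\ref{elementary}(a) when $n$ is even. Injectivity is clear for $n\le3$, so let $n\ge4$ and $\epsilon=(-1)^n$.

By $h_1$, the commutator $\ell(i,j;l)=[i,j,\dots,l]$ does not depend on the order of the omitted letters. The Jacobi identity gives $\ell(i,j;l)+\ell(j,a;l)+\ell(a,i;l)=0$. Hence $\ell(i,j;l)=\lambda(i,l)-\lambda(j,l)$ for some $\lambda(i,l)\in G_1(A)$, which we are free to change by a function of $l$.

Since $[[u,t],v]=-[u,[v,t]]$ for $u,v\in L$, we have
\[
[[i,j,\dots],[a,b]]=-\epsilon\,[[a,b,\dots],[i,j]].
\]
Put $\mu(i,l)=\lambda(i,l)+\epsilon\lambda(l,i)$. The last equality reads $\mu(i,a)-\mu(j,a)=\mu(i,b)-\mu(j,b)$. As $n\ge4$, it follows that $\mu(i,l)$ is the sum of a function of $i$ and a function of $l$. Averaging with $\mu(i,l)=\epsilon\mu(l,i)$, we get $\mu(i,l)=\psi(l)+\epsilon\psi(i)$ for some $\psi$. After replacing $\lambda(i,l)$ by $\lambda(i,l)-\psi(l)$ we have $\mu=0$. Then $\omega^A_{il}\mapsto\lambda(i,l)$ is a well defined left inverse of $\tau$.
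\epr

For a three-element subset $B$ of a set of six letters, let $\per_B$ be the permanent of the matrix $([i,j])_{i\in B,\,j\notin B}$, computed with Jordan products.

\begin{lemma}\label{six}
The identity $\per_B=0$ holds modulo $J$.
\end{lemma}

\proof
By (\ref{jordan}) we have $[a\circ b,j]=a\circ[b,j]+b\circ[a,j]$ and
\[
[a\circ b,j,l]=a\circ[b,j,l]+b\circ[a,j,l]+Q(j,l),
\]
where $Q(j,l)=[a,j]\circ[b,l]+[a,l]\circ[b,j]$. Also $(a\circ u)\circ v-a\circ(u\circ v)\in L$ for $u,v\in L$. Therefore $h_2(a\circ b,t_2,\dots,t_5)-a\circ h_2(b,t_2,\dots,t_5)-b\circ h_2(a,t_2,\dots,t_5)$ is congruent modulo $L$ to
\begin{align*}
&2Q(2,5)\circ[t_3,t_4]+Q(3,5)\circ[t_2,t_4]-Q(4,5)\circ[t_2,t_3]\\
&\qquad+Q(2,4)\circ[t_3,t_5]-Q(2,3)\circ[t_4,t_5]=\per_{\{a,b,3\}}-\per_{\{a,b,4\}}.
\end{align*}
So this difference of permanents lies in $L$. Its image under $\tau$ lies in $N_1\cap N_3=0$, and it vanishes by Lemma~\ref{lie}. Thus $\per_B$ does not depend on $B$. But it changes sign when $B$ is replaced by its complement.
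\epr

\begin{lemma}\label{weak}
Let $f\in G_2(A)$, $|A|=5$, and suppose that $\tau(f)$ is divisible by $d_q$. Then $f$ vanishes when $t_q$ is replaced by $u=[t_i,t_j]$, where $i,j\notin A$.
\end{lemma}

\proof
Let $a,b,c,l$ run over the orderings of $A\setminus\{q\}$. The substitution turns $f$ into an element of $\ker\tau$ which is a combination of the products
\[
[u,a,b]\circ[c,l],\qquad \phi(a,b,c,l)=[u,a]\circ[b,c,l].
\]
Let $M$ be the span of the products of the first kind. Up to sign there are 12 of them. Their images $d_a(d_j\omega_{ib}-d_i\omega_{jb})\omega_{cl}$ are linearly independent, by Lemma~\ref{presentation}(b). So it suffices to prove that $\phi\equiv0$ modulo $M$.

Expanding $[[a\circ b,c],u,l]=0$ by (\ref{jordan}), we find that
\[
[a,u]\circ[b,c,l]+[a,u,l]\circ[b,c]+[a,l]\circ[[b,c],u]
\]
is skew-symmetric in $a,b$. The last two terms lie in $M$. Hence, modulo $M$, the function $\phi$ is alternating in its first three arguments, and $\phi(a,b,c,l)\equiv\sgn(a,b,c,l)\psi(l)$ for some $\psi$. The Jacobi identity gives $\psi(b)+\psi(c)+\psi(l)\equiv0$ for every three letters, so $\psi$ is constant. Finally, name the four letters $2,3,4,5$. Then $h_2(u,t_2,\dots,t_5)=0$ gives
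\[
0\equiv2\phi(2,3,4,5)+\phi(3,2,4,5)-\phi(4,2,3,5)+\phi(5,3,4,2)\equiv-\psi.
\]
This proves the lemma.
\epr

\begin{lemma}\label{seven}
Modulo $J$ we have $g(q;ij;ab)\circ[c,l]=g(q;ij;cl)\circ[a,b]$.
\end{lemma}

\proof
Fix the set of seven letters, and let $R(ab|cl)$ be the difference of the two sides. Since
\begin{equation}\label{gdiff}
g(q;ij;ab)-g(i;qj;ab)=[i,q,j]\circ[a,b],
\end{equation}
this difference does not depend on which of the other three letters is $q$. It is skew-symmetric in $a,b$, in $c,l$, and under exchange of the two pairs.

Apply Lemma~\ref{six} with rows $[i,j]$, $a$, $b$ and columns $c$, $l$, $q$. It gives $\sum[i,j,l]\circ[q,a]\circ[c,b]=0$, summed over the six orderings of $c,l,q$. By (\ref{gdiff}), and by (\ref{rho}) for the sum over the two orderings of $l,q$, this becomes
\[
\sum\nolimits_c\bigl(g(j;lq;ia)-g(i;lq;ja)\bigr)\circ[c,b]=0.
\]
Now $g(j;lq;ia)\circ[c,b]=R(ia|cb)+g(j;lq;cb)\circ[i,a]$, and $\sum_cg(j;lq;cb)=0$ by (\ref{rho}). The same holds with $i$ and $j$ interchanged. Hence
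\begin{equation}\label{Rsum}
\sum\nolimits_cR(ia|cb)=\sum\nolimits_cR(ja|cb),\qquad c\notin\{i,j,a,b\}.
\end{equation}

Put $S_{ab}(i,j)=R(ia|jb)+R(ib|ja)$. It is symmetric in $a,b$ and skew-symmetric in $i,j$. The symmetries of $R$ give
\begin{equation}\label{Scyc}
S_{ab}(i,c)+S_{bc}(i,a)+S_{ca}(i,b)=0.
\end{equation}
If $\Sigma(i)=\sum_{c\ne i,a,b}S_{ab}(i,c)$, then (\ref{Rsum}) yields $\Sigma(i)-\Sigma(j)=2S_{ab}(i,j)$. Consequently $S_{ab}(i,c)-S_{ab}(j,c)=S_{ab}(i,j)$. Subtracting from (\ref{Scyc}) the same equality for $j$, we get
\[
S_{ab}(i,j)+S_{bc}(i,j)+S_{ca}(i,j)=0
\]
for any three of the five letters different from $i,j$. Add these equalities for the triples $abc$ and $abl$, and subtract those for $acl$ and $bcl$. The result is $S_{ab}(i,j)=S_{cl}(i,j)$. In a set of five letters, two pairs with a common letter are both disjoint from a third pair. So $S_{ab}(i,j)=S(i,j)$ does not depend on $a,b$.

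By (\ref{Scyc}) the sum of $S(i,c)$ over any three letters $c$ is zero. Hence $S(i,c)$ does not depend on $c$, and $S=0$ by Lemma~\ref{elementary}(a). This means that $R(ia|jb)=R(ja|ib)$, and $R=0$ by Lemma~\ref{elementary}(b).
\epr

\section{The identities of $M_{11}(E)$}

We continue to work modulo $J$. We shall use the equality
\begin{equation}\label{triangle}
2y_ay_bd_i=\zeta_{ai}y_b+\zeta_{ib}y_a-\zeta_{ba}y_i.
\end{equation}
It shows that $\zeta_{ai}y_b$, $\zeta_{ib}y_a$, $\zeta_{ba}y_i$ form a basis of the multilinear part of $\Omega^{2,0}$ in the letters $a,b,i$.

\begin{proposition}\label{iso}
If $r\ge2$ and $n=|A|\ge2r$, then $\tau\colon G_r(A)\to N_r^+(A)$ is bijective.
\end{proposition}

\proof
We fix $r$ and induct on $n$.

Let $n=2r$. By Lemmas~\ref{presentation}(b) and \ref{six}, the rule
\[
\omega_{ab}\omega_{cl}\cdots\ \mapsto\ [a,b]\circ[c,l]\circ\cdots
\]
defines a linear map from $N_r^+(A)$ onto $G_r(A)$. It is a right inverse of $\tau$, so $\tau$ is bijective.

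Let $n=2r+1$. Then $N_r^+(A)=\bigoplus_qd_qN_r^-(A\setminus\{q\})$. Consider the rule
\[
d_q\eta_{ij}\omega_{ab}\omega_{cl}\cdots\ \mapsto\ g(q;ij;ab)\circ[c,l]\circ\cdots.
\]
By Lemma~\ref{seven} the result does not depend on the order of the factors $\omega$. The rule therefore kills the multiples of (\ref{rho}), and by Lemma~\ref{presentation}(a) it defines a right inverse of $\tau$. This map is onto $G_r(A)$ by (\ref{gdiff}).

Now let $n\ge2r+2$. For a multilinear $m\in N_r$ of degree less than $n$, let $\langle m\rangle$ be the element of $G_r$ with $\tau\langle m\rangle=m+\sigma m$. It exists and is unique by induction. We write $f|_{q=[a,i]}$ for the result of substituting $[t_a,t_i]$ for $t_q$, where $a,i$ do not occur in $f$.

\smallskip
\textit{Step 1. If $d_qw\in N_r$ is a multilinear monomial of degree $n-1$, then $\langle d_qw\rangle|_{q=[a,i]}=0$.}

If $w$ has no factor $d$, then $\langle d_qw\rangle$ is a combination of products $g(q;\cdot\,;\cdot)\circ u_3\circ\dots\circ u_r$, and Lemma~\ref{weak} applies. Otherwise $w=d_lw'$. Write $\langle w'\rangle=\sum u_1\circ\dots\circ u_r$. By Lemma~\ref{lie}, $d_qd_l\tau(u_1)=\tau(u_1')$ for some $u_1'\in L$, and then $\langle d_qw\rangle=\sum u_1'\circ u_2\circ\dots\circ u_r$. The element $u_1'|_{q=[a,i]}$ of $L$ is killed by $\tau$, so it is zero by Lemma~\ref{lie}.

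\smallskip
\textit{Step 2. Generators and relations.}

For an element $\zeta_{ai}w$ of $N_r(A)$ define
\[
\Theta_{ai}(\zeta_{ai}w)=\langle y_qw\rangle|_{q=[a,i]}\in G_r(A),
\]
where $q$ is a new letter. Then $\Theta_{ai}=\Theta_{ia}$ and $\tau\Theta_{ai}(m)=m+\sigma m$. Every product in $G_r(A)$ has a factor of length at least 3. So $G_r(A)$ is spanned by elements $f|_{q=[a,i]}$ with $f\in G_r$ of degree $n-1$. Such an $f$ is a combination of elements $\langle y_qw\rangle$ and $\langle d_qw\rangle$. By Step 1, the images of the maps $\Theta_{ai}$ span $G_r(A)$.

For distinct letters $a,b,i,j$ the following relations hold:
\begin{align}
&\Theta_{ai}(m)=\Theta_{bj}(m)\qquad\ \text{for } m=\zeta_{ai}\zeta_{bj}w,\label{E1}\\
&\Theta_{ai}(m)=\Theta_{bj}(\sigma m)\qquad\text{for } m=\zeta_{ai}\,\sigma(\zeta_{bj})\,w,\label{E2}\\
&\Theta_{ai}(\zeta_{ai}d_jw)+\Theta_{ij}(\zeta_{ij}d_aw)+\Theta_{ja}(\zeta_{ja}d_iw)=0.\label{E3}
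\end{align}
Indeed, take new letters $q,l$. Both sides of (\ref{E1}) are obtained from $\langle y_qy_lw\rangle$ by the substitutions $q=[a,i]$ and $l=[b,j]$, made in the two possible orders. Here we use Lemma~\ref{rules}(c) and the injectivity of $\tau$ in degree $n-1$. In the same way, both sides of (\ref{E2}) are obtained from $\langle y_qy_l'w\rangle$. Next, $\langle y_lw\rangle|_{l=[q,j]}=\langle y_qd_jw\rangle-\langle y_jd_qw\rangle$. So Step 1 gives $\Theta_{ai}(\zeta_{ai}d_jw)=\langle y_lw\rangle|_{l=[a,i,j]}$, and (\ref{E3}) is the Jacobi identity.

\smallskip
\textit{Step 3. The maps $\theta_i$.}

Let $m=y_ay_bd_iw\in N_r(A)$ be a monomial. Write $m$ as a combination of three terms by (\ref{triangle}), and apply $\Theta_{ai}$, $\Theta_{ib}$, $\Theta_{ba}$ to these terms respectively. Call the result $\Theta_{\{a,b,i\}}(m)$. This defines a linear map $\Theta_{\{a,b,i\}}$ which extends each of the three maps, on the elements where both are defined.

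As $r\ge2$ and $n\ge2r+2$, the monomial $m$ also has factors $y'_c$, $y'_l$ and $d_j$ with $j\ne i$. Expand $y_ay_bd_i$ and $y'_cy'_ld_j$ by (\ref{triangle}) and its image under $\sigma$, and apply (\ref{E2}) to the nine terms. We get
\[
\Theta_{\{a,b,i\}}(m)=\Theta_{\{c,l,j\}}(\sigma m).
\]
The right side does not involve $a,b$. Hence the left side depends only on $m$ and $i$; denote it by $\theta_i(m)$. For monomials $m$ and $w$ we have shown that
\begin{equation}\label{theta}
\theta_i(m)=\theta_j(\sigma m)\quad(i\ne j),\qquad
\Theta_{ai}(\zeta_{ai}w)=\theta_i(y_ad_iw)-\theta_a(y_id_aw).
\end{equation}

\smallskip
\textit{Step 4. The element $\theta_i(m)$ does not depend on $i$.}

Fix four letters of $A$ and a multilinear monomial $w\in\Omega^{r-2,r}$ in the other letters. For each ordering of the four letters put
\[
\delta(a,b,i,j)=\theta_i(y_ay_bd_id_jw)-\theta_j(y_ay_bd_id_jw).
\]
This is skew-symmetric in $a,b$ and in $i,j$. By (\ref{theta}), relations (\ref{E3}) and (\ref{E1}) become
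\begin{align*}
\delta(a,b,i,j)+\delta(i,b,j,a)+\delta(j,b,a,i)&=0,\\
\delta(a,b,i,j)-\delta(i,b,a,j)-\delta(a,j,i,b)+\delta(i,j,a,b)&=0.
\end{align*}
The first is the Bianchi identity. As for a curvature tensor, it implies $\delta(a,b,i,j)=\delta(i,j,a,b)$, because $p\ne2$. The second then reads $\delta(a,b,i,j)=\delta(i,b,a,j)$. By Lemma~\ref{elementary}(b), $\delta=0$.

\smallskip
We have obtained a linear map $\theta\colon N_r(A)\to G_r(A)$ with $\tau\theta=1+\sigma$. By (\ref{theta}) it satisfies $\theta\sigma=\theta$ and extends all $\Theta_{ai}$, so it is onto. Therefore the restriction of $\frac12\theta$ to $N_r^+(A)$ is a surjective right inverse of $\tau$.
\epr

\begin{theorem}\label{thmM}
Let $K$ be an infinite field of characteristic different from 2. The polynomials $h_1$ and $h_2$ form a minimal basis of the polynomial identities of $M_{11}(E)$.
\end{theorem}

\proof
We know that $J\subseteq T(M_{11}(E))$. The spaces $N_r$ are independent, so Lemma~\ref{lie} and Proposition~\ref{iso} show that $\tau$ is injective on $\sum_rG_r(A)$. Thus every proper multilinear identity lies in $J$.

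Let $f$ be a multihomogeneous proper identity. Then $f=\kappa(\tilde f)$, where $\tilde f$ is proper and multilinear in a set $A$, and $\kappa$ identifies some of the letters. The map $\kappa$ also acts on $\Omega$, and $\kappa\tau(\tilde f)=0$. Let $\nu$ run over the transpositions of two letters identified by $\kappa$. A monomial of $N(A)$ killed by $\kappa$ has two identified letters among its $y$'s or among its $y'$'s, so some $\nu$ changes its sign. Two monomials with proportional nonzero images differ, up to sign, by a product of such transpositions. Hence the kernel of $\kappa$ on $N(A)$ is $\sum_\nu(1-\nu)N(A)$. Applying $\frac12(1+\sigma)$, we can write
\[
\tau(\tilde f)=\sum\nolimits_\nu(1-\nu)g_\nu,\qquad g_\nu\in N^+(A).
\]
The component of $(1-\nu)g_\nu$ in $N_0$ is zero. If $|A|$ is odd, the coefficients of its component in $N_1$ add up to zero. By Lemma~\ref{lie} and Proposition~\ref{iso}, $(1-\nu)g_\nu=\tau(f_\nu)$ for some proper multilinear $f_\nu$. Since $(1-\nu)^2=2(1-\nu)$, the multilinear case gives $\tilde f\equiv\frac12\sum_\nu(1-\nu)f_\nu$ modulo $J$. Applying $\kappa$, we get $f\in J$.

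Neither polynomial follows from the other, since $h_1$ is a nonzero Lie element and $h_2$ is a nonzero element of $W$.
\epr

\begin{corollary}\label{corpopov}
Popov's polynomials (\ref{popovbasis}) form a basis of the identities of $M_{11}(E)$ if and only if $p\ne3$.
\end{corollary}

\proof
The complete linearisation $h$ of $[[t_1,t_2]^2,t_1]$ lies in $W\cap\ker\tau\cong S^{(3,2)}$. If $p=0$ or $p\ge5$, then $h\ne0$ and this module is irreducible. (For $p=5$ the partition $(3,2)$ is a $5$-core.) So $h_2$ follows from $h$.

If $p=3$, the rule $[a,b]\circ[i,j,l]\mapsto\sgn(a,b,i,j,l)$ respects the Jacobi identity and defines a linear form on $W$. The form kills all permutations of $h$, since each of them is symmetric in some pair of variables. Its value at $h_2$ is $-4\ne0$. As the permutations of $h_1$ are Lie elements, $h_2$ does not follow from (\ref{popovbasis}).
\epr

\section{The identities of $F_k$}

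Define $\varphi_1=[t_1,t_2]$ and, for $r\ge2$,
\begin{align*}
\varphi_r(t_1,\dots,t_{2r})=\tfrac12\bigl(&\varphi_{r-1}(t_3,t_4,\dots,t_{2r})\circ[t_1,t_2]
+\varphi_{r-1}(t_1,t_4,\dots,t_{2r})\circ[t_2,t_3]\\
&+\varphi_{r-1}(t_2,t_4,\dots,t_{2r})\circ[t_1,t_3]\bigr).
\end{align*}
Since $2y_1y_2'y_3=\omega_{12}y_3+\omega_{23}y_1+\omega_{13}y_2$, induction gives
\[
\tau(\varphi_r)=(1+\sigma)(y_1y_2'y_3y_4'\cdots y_{2r-1}y_{2r}').
\]
For $k\ge2$ we introduce the following proper multilinear polynomials, of degrees $2k$, $2k+1$ and $2k+2$:
\begin{align*}
\alpha_k&=\sum\nolimits_\nu\sgn(\nu)\,\varphi_k(t_{\nu(1)},\dots,t_{\nu(2k)}),\\
\beta_k&=\sum\nolimits_{i=0}^k(-1)^{ik}\varphi_k([t_i,t_{i+1}],z_1,t_{i+2},z_2,\dots,t_{i+k},z_k),\\
\gamma_k&=[t_1,t_2]\circ[t_3,t_4]\circ\dots\circ[t_{2k+1},t_{2k+2}].
\end{align*}
In $\alpha_k$ the sum is over the $\nu\in S_{2k}$ with $1=\nu(1)<\nu(3)<\dots<\nu(2k-1)$ and $\nu(2)<\nu(4)<\dots<\nu(2k)$. In $\beta_k$ the variables are $t_0,\dots,t_k,z_1,\dots,z_k$, and the indices of the $t_i$ are read modulo $k+1$.

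Let $\Xi^{r,r'}$ be the component in $\Omega^{r,r'}$ of $(y_1+y_1')\cdots(y_{r+r'}+y_{r+r'}')$. Each factor is killed by $\partial+\partial'$. Hence $\partial\Xi^{r+1,r'-1}=-\partial'\Xi^{r,r'}$ and $\Delta\Xi^{r,r'}=0$. We have
\begin{equation}\label{values}
\tau(\alpha_k)=\Xi^{k,k},\qquad
\tau(\beta_k)=\pm2(1+\sigma)\,\partial(y_0y_1\cdots y_k\,y'_{z_1}\cdots y'_{z_k}).
\end{equation}
The first formula is immediate. For the second, use $\zeta_{i,i+1}=-\partial(y_iy_{i+1})$ and $(-1)^{ik}y_iy_{i+1}\cdots y_{i+k}=y_0y_1\cdots y_k$. Each term in the Leibniz expansion of $\partial(y_0\cdots y_k)$ then occurs for exactly two values of $i$.

\begin{lemma}\label{koszul}
Let $g\in\Omega^{r,r'}$ be multihomogeneous of total degree $n$, with $\Delta g=0$.

(a) If $n>r+r'$ then $g\in\partial\Omega^{r+1,r'}+\partial'\Omega^{r,r'+1}$.

(b) If $n=r+r'$ and $g\ne0$, then $g$ is multilinear and, after renaming its letters, it is a scalar multiple of $\Xi^{r,r'}$.
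\end{lemma}

\proof
The complex $(\Omega,\partial)$ is the Koszul complex of the variables $d_i$, tensored with an exterior algebra. So, over any field, a cycle of positive degree in the $d_i$ or in the $y_i$ is a boundary. The analogous statement holds for $\partial'$.

We induct on $r'$. If $r'=0$ then $\partial'g=0$, and both claims are clear. Let $r'\ge1$. Then $\partial'g$ is a $\partial$-cycle, so $\partial'g=\partial g_1$ for some $g_1\in\Omega^{r+1,r'-1}$ of the same multidegree. Moreover $\Delta g_1=-\partial'\partial g_1=0$.

In case (a) we have $g_1=\partial f_1+\partial'f_2$ by induction. Then $\partial'(g+\partial f_2)=0$, so $g+\partial f_2$ is a $\partial'$-boundary. In case (b) the elements $g$ and $g_1$ contain no $d_i$. On such elements of $\Omega^{r,r'}$ and $\Omega^{r+1,r'-1}$ the maps $\partial'$ and $\partial$, respectively, are injective. So $g\mapsto g_1$ is an injective linear map. By induction the kernel of $\Delta$ in the given multidegree has dimension at most 1, and it is zero unless the multidegree is multilinear. In the multilinear case it contains $\Xi^{r,r'}$.
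\epr

\begin{theorem}\label{thmF}
Let $K$ be an infinite field of characteristic different from 2, and let $k\ge2$. The polynomials
\[
h_1,\qquad h_2,\qquad\alpha_k,\qquad\beta_k,\qquad\gamma_k
\]
form a basis of the polynomial identities of $F_k=K[C_1,\dots,C_k]$.
\end{theorem}

\proof
By (\ref{values}), $\tau(\alpha_k)$ and $\tau(\beta_k)$ lie in $N_k$ and are killed by $\Delta$. Also $\tau(\gamma_k)\in N_{k+1}$. So the five polynomials are identities of $F_k$, by Proposition~\ref{criterion}.

Let $I$ be the T-ideal they generate, and let $\tau(I)$ be the image of its proper elements. The space $\tau(I)$ is closed under renaming and identifying letters, and under the substitutions of Lemma~\ref{rules}(c). By Theorem~\ref{thmM}, a proper polynomial $f$ with $\tau(f)\in\tau(I)$ lies in $I$. Hence it suffices to show that $\tau(I)$ contains every multihomogeneous element of $N^+$ satisfying (\ref{crit}).

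If $r>k$, the elements of $G_r(A)$ follow from $\gamma_k$. So $N_r^+(A)\subseteq\tau(I)$ by Proposition~\ref{iso}. Identifying letters, we get $N_r^+\subseteq\tau(I)$.

Now let $g\in N_k^+$ be multihomogeneous, with $\Delta g=0$. If $g$ has degree $2k$, then $g\in\tau(I)$ by Lemma~\ref{koszul}(b) and (\ref{values}). Otherwise $g=\partial f_1+\partial'f_2$ by Lemma~\ref{koszul}(a), and then $2g=(1+\sigma)\partial(f_1+\sigma f_2)$. It remains to prove that $(1+\sigma)\partial m\in\tau(I)$ for every monomial $m\in\Omega^{k+1,k}$. We may assume that $m$ is multilinear, and we induct on the number of its factors $d$. If there are none, use (\ref{values}). Otherwise, by (\ref{triangle}), $m$ is a combination of elements $\zeta_{ai}w$. As $\partial\zeta_{ai}=0$, the element $(1+\sigma)\partial(\zeta_{ai}w)$ is obtained from $(1+\sigma)\partial(y_qw)$ by the substitution $q=[a,i]$. This completes the induction.
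\epr

\begin{proposition}\label{minimal}
(a) Modulo $J$ we have $s_{2k}=(k!)^2\alpha_k$. Thus $\alpha_k$ may be replaced by $s_{2k}$ if $p=0$ or $p>k$.

(b) The polynomial $\gamma_k$ follows from $h_1,h_2,\alpha_k,\beta_k$ if and only if $\binom{2k}{k}\ne0$ in $K$.

(c) The polynomial $\beta_k$ follows from $h_1,h_2,\alpha_k$ if and only if $k=2$.

Consequently, for $k\ge3$, a minimal basis of the identities of $F_k$ consists of $h_1,h_2,\alpha_k,\beta_k$, together with $\gamma_k$ when $p$ divides $\binom{2k}k$.
\end{proposition}

\proof
(a) We have $s_{2k}=2^{-k}\sum_{\nu\in S_{2k}}\sgn(\nu)[t_{\nu(1)},t_{\nu(2)}]\cdots[t_{\nu(2k-1)},t_{\nu(2k)}]$. The sum is symmetric in the $k$ commutators, so the products may be replaced by Jordan products. Hence
\[
\tau(s_{2k})=\sum\nolimits_\nu\sgn(\nu)\,y_{\nu(1)}y'_{\nu(2)}\cdots y_{\nu(2k-1)}y'_{\nu(2k)}=(k!)^2\,\Xi^{k,k}.
\]

For the other parts we need a formula. Let $f(t_q,\dots)$ be proper and multilinear, with $\Delta\tau(f)=0$, and put
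\[
f^*=f(a\circ b,\dots)-a\circ f(b,\dots)-b\circ f(a,\dots).
\]
This polynomial vanishes when any variable is replaced by 1, so it is proper. Evaluate it on the matrices $D_i$ from the proof of Lemma~\ref{trace}. The values of $f$ have equal diagonal entries, so the last two terms have zero trace. The matrix $D_a\circ D_b$ is diagonal, and its $(2,2)$ entry minus its $(1,1)$ entry is $-\eta_{ab}$. Therefore
\begin{equation}\label{star}
\tau(f^*)=-\eta_{ab}\cdot(\text{the coefficient of } d_q \text{ in }\tau(f)).
\end{equation}

(b) Let $\chi\colon\Omega\to E$ be the homomorphism with $d_i\mapsto0$ and $y_i,y_i'\mapsto\xi_i$. A proper multilinear $f$ of even degree vanishes on $E$ if and only if $f(\xi_1,\xi_2,\dots)=0$. Substituting the matrices $\xi_i(e_{12}+e_{21})$, we see that this value is $\chi\tau(f)$. Now $\chi\tau(\alpha_k)=\binom{2k}k\xi_1\cdots\xi_{2k}$ and $\chi\tau(\gamma_k)\ne0$. The algebra $E$ satisfies $[t_1,t_2,t_3]=0$, and hence $h_1$, $h_2$ and $\beta_k$. If $\binom{2k}k=0$ in $K$, it satisfies $\alpha_k$ too, so $\gamma_k$ does not follow from these four.

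Suppose $\binom{2k}k\ne0$, and let $|A|=2k+2$. Apply (\ref{star}) to $\beta_k$ with $t_q=t_0$. Up to a nonzero scalar, we get $\eta_{ab}(1-\sigma)(y_1\cdots y_ky'_{z_1}\cdots y'_{z_k})$. Thus the consequences of $\beta_k$ produce all of $\eta_{ab}N_k^-(A\setminus\{a,b\})$, and in particular all products $P(ab,ij)\,\omega\cdots\omega$ in $N_{k+1}^+(A)$. Modulo these, a product of $\omega$'s is alternating in all its letters. So they span a subspace of codimension at most 1 in $N^+_{k+1}(A)$, and this subspace lies in $\ker\chi$. On the other hand $\chi\tau(\alpha_k\circ[a,b])\ne0$. Hence the consequences of $\alpha_k$ and $\beta_k$ give all of $N_{k+1}^+(A)$, including $\tau(\gamma_k)$.

(c) Let $k\ge3$. Modulo $J$ the polynomial $\alpha_k$ is alternating, and $\alpha_k^*=0$ by (\ref{star}). Moreover $[\alpha_k,t]$ is a sum of values of $\alpha_k$ with one argument replaced by a commutator. So the multilinear consequences of $\alpha_k$ of degree $2k+1$ are spanned, modulo $J$, by the elements $t\circ\alpha_k(\dots)$ and $\alpha_k([a,b],\dots)$. Up to sign there are $\binom{2k+2}2$ of these. If $m\in\Omega^{k+1,k}$ is multilinear of degree $2k+1$ and $(1+\sigma)\partial m=0$, then applying $\partial'$ gives $\Delta m=0$. By Lemma~\ref{koszul}(b), the permutations of $\beta_k$ therefore span a space of dimension at least $\binom{2k+1}k-1$. This exceeds $\binom{2k+2}2$ for $k\ge3$.

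Let $k=2$. Denote by $m_{ab}$ the summand of $(y_1+y_1')\cdots(y_5+y_5')$ with primes exactly at $a$ and $b$. Writing $\Xi^{1,2}$ and $\Xi^{0,3}$ in the letters $3,4,5$, we have $\zeta_{12}\Xi^{1,2}=-\partial(y_1y_2\Xi^{1,2})-\partial'(y_1y_2\Xi^{0,3})$. Hence
\begin{align*}
\tau\bigl(\alpha_2([t_1,t_2],t_3,t_4,t_5)\bigr)&=(1+\sigma)(\zeta_{12}\Xi^{1,2})\\
&=-(1+\sigma)\,\partial(m_{12}+m_{34}+m_{35}+m_{45}).
\end{align*}
Permuting the letters gives ten such sums. Their matrix with respect to the $m_{ab}$ is the identity matrix plus the adjacency matrix of the Petersen graph. Its eigenvalues are $4$, $2$ and $-1$, so it is invertible over $K$. Thus every $(1+\sigma)\partial m_{ab}$ comes from a consequence of $\alpha_2$, and $\beta_2$ follows by (\ref{values}).

Finally, a polynomial in the list cannot follow from those of larger degree. Together with (b), (c), the minimality in Theorem~\ref{thmM}, and $\tau(\alpha_k)\ne0$, this proves the last statement.
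\epr

\section{Rank two, and finitely generated Grassmann algebras}

We first extend the theorem of Koshlukov and de Mello and answer their question.

\begin{corollary}\label{ranktwo}
Over every infinite field of characteristic $p\ne2$ the algebras $F_2$ and $A_1$ are PI equivalent, and the polynomials (\ref{kmbasis}) form a basis of their identities. The product of three commutators can be omitted from (\ref{kmbasis}) if and only if $p\ne3$.
\end{corollary}

\proof
The algebra $R_1$ has the basis $e_{11}$, $e_{22}$, $\xi_1e_{12}$, $\xi_2e_{21}$, $\xi_1\xi_2e_{11}$, $\xi_1\xi_2e_{22}$. Each of the last two elements spans an ideal, and each of the two quotients is isomorphic to $A_1$. These ideals intersect trivially, so $T(A_1)=T(R_1)=T(F_2)$.

The commutators of $R_1$ lie in its radical, whose square is central and whose cube is zero. Also $s_4=4\alpha_2$ modulo $J$. So the polynomials (\ref{kmbasis}) are identities of $F_2$.

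The first of them implies $h_1$, and it gives $[a,b]\circ[i,j,l]=-[i,j]\circ[a,b,l]$. Thus the first six terms of $h_2$ cancel in pairs. By the same rule and the Jacobi identity, the last four add up to $-[t_3,t_4]\circ[t_1,t_2,t_5]-[t_1,t_2]\circ[t_3,t_4,t_5]=0$. Hence $h_2$ follows as well. Then $s_4$ gives $\alpha_2$, and also $\beta_2$ by Proposition~\ref{minimal}(c). The product of three commutators gives $\gamma_2$, and Theorem~\ref{thmF} applies.

If $p\ne3$ then $\binom42\ne0$, and $\gamma_2$ is not needed. If $p=3$ then $E$ satisfies $s_4$ and the first polynomial of (\ref{kmbasis}), but not the second.
\epr

The next corollary settles, for $M_{11}(E)$, the comparison proposed in \cite{my}.

\begin{corollary}
Let $k\ge2$. The algebras $F_k$ and $M_{11}(E^{(n)})$ are PI equivalent if and only if $n=2k-2$. In particular, $T(F_k)=T(M_{11}(E^{(k)}))$ only for $k=2$.
\end{corollary}

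\proof
For $n=2k-2$ this is Proposition~\ref{criterion}. If $n\ge2k-1$, then $\alpha_k$ is not an identity of $M_{11}(E^{(n)})$. Indeed, the entry $\partial\Xi^{k,k}$ of $\alpha_k(C)$ is nonzero and has degree $2k-1$ in the odd generators.

If $n<2k-2$, let $f$ be a product of $k-1$ commutators $[[a,b],[i,j]]$ in disjoint sets of letters. Then $f(C)$ is a scalar matrix whose diagonal entry is a nonzero element of $N_{k-1}$. So $f$ is an identity of $M_{11}(E^{(n)})$, but not of $F_k$, by (\ref{crit}).
\epr

\noindent\textbf{Remark} Finite fields and characteristic 2 are not covered by these results. In characteristic 2 the algebra $E$ is commutative, and $M_{11}(E)$ has the same multilinear identities as $M_2(K)$, so the problem there is of a different kind.

\begin{thebibliography}{99}

\bibitem{afk} S. S. Azevedo, M. Fidelis, P. Koshlukov, Tensor product theorems in positive characteristic, J. Algebra 276 (2004), 836--845.

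\bibitem{berele} A. Berele, Generic verbally prime PI-algebras and their GK-dimensions, Comm. Algebra 21 (1993), 1487--1504.

\bibitem{dcp} C. De Concini, C. Procesi, A characteristic free approach to invariant theory, Adv. Math. 21 (1976), 330--354.

\bibitem{drensky} V. Drensky, Free Algebras and PI-Algebras, Springer, Singapore, 2000.

\bibitem{fkv} J. M. Figueroa-O'Farrill, T. Kimura, A. Vaintrob, The universal Vassiliev invariant for the Lie superalgebra $\mathfrak{gl}(1|1)$, arXiv:q-alg/9602014.

\bibitem{fs} O. Finogenova, I. Sviridova, Polynomial identities of the adjoint Lie algebra of $M_{1,1}$, arXiv:1806.00262.

\bibitem{gm} D. J. Gon\c{c}alves, T. C. de Mello, Minimal varieties and identities of relatively free algebras, arXiv:1405.7546.

\bibitem{gordienko} A. S. Gordienko, Regev's conjecture and codimensions of P.I. algebras, Acta Appl. Math. 108 (2009), 33--55.

\bibitem{hm} E. Hristova, T. C. de Mello, Identities of relatively free algebras of Lie nilpotent associative algebras, arXiv:2503.22664.

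\bibitem{james} G. D. James, The Representation Theory of the Symmetric Groups, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{kemer} A. R. Kemer, Ideals of Identities of Associative Algebras, Transl. Math. Monogr. 87, Amer. Math. Soc., 1991.

\bibitem{km} P. Koshlukov, T. C. de Mello, On the polynomial identities of the algebra $M_{11}(E)$, Linear Algebra Appl. 438 (2013), 4469--4482; arXiv:1208.2185.

\bibitem{kuzmin} Yu. V. Kuz'min, Free center-by-metabelian groups, Lie algebras, and D-groups, Math. USSR-Izv. 11 (1977), 1--30.

\bibitem{my} T. C. de Mello, F. Y. Yasumura, Relatively free algebras of finite rank, arXiv:2006.14541.

\bibitem{popov} A. P. Popov, Identities of the tensor square of a Grassmann algebra, Algebra and Logic 21 (1982), 296--316.

\bibitem{samoilov} L. M. Samoilov, On multilinear components of prime subvarieties in the variety $\mathrm{Var}(M_{1,1})$, Math. Notes 87 (2010), 890--902.

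\end{thebibliography}

\end{document}
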